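\documentclass[12pt,a4paper]{amsart}

\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\add}{\opname{add}}
\newcommand{\coh}{\opname{coh}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\Fac}{\opname{Fac}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\Aut}{\opname{Aut}}
\newcommand{\im}{\opname{im}}
\newcommand{\rk}{\opname{rk}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mh}{\mathcal{H}}
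\newcommand{\mk}{\mathcal{K}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\my}{\mathcal{Y}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}

\title[$\tau$-tilting complexes of quasi-silted algebras]{On the homotopy types of $\tau$-tilting complexes for quasi-silted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai, Fu, Geng and Liu showed that quasi-silted algebras have connected $\tau$-tilting graphs. We classify the homotopy types of the underlying $\tau$-tilting complexes. For algebras with at least two simple modules, they are exactly the suspensions of nonempty finite simplicial complexes. The endomorphism algebra of any silting complex over a hereditary abelian category obeys the same restriction, and every suspension is realized by a tilted algebra. Consequently, mutation loops modulo the loops that fix a direct summand form a finitely generated free group, and every rank occurs.
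\end{abstract}
\maketitle

\section{Introduction}

The exchange graph of a cluster algebra is the dual graph of its cluster complex. The $\tau$-tilting theory of \cite{AIR} attaches a similar pair to every finite-dimensional algebra $A$: the simplicial complex $\Delta(A)$ of $\tau$-rigid pairs \cite{DIJ}, and its dual graph, the $\tau$-tilting graph. This graph and all its faces are connected precisely when $\Delta(A)$ and all its links of positive dimension are connected. Connectedness theorems are thus the degree zero part of a larger problem, which is to find the homotopy type of $\Delta(A)$.

Connectedness is known, for instance, for hereditary algebras \cite{BMRRT,Hub} and for gentle algebras \cite{FGLZ}. Dai, Fu, Geng and Liu \cite{DFGL} proved it for the quasi-silted algebras of \cite{BZ}, and their theorem is our starting point. The homotopy type has been computed for
\begin{itemize}
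\item[(1)] $\tau$-tilting finite algebras \cite{DIJ};
\item[(2)] cluster complexes of Euclidean quivers \cite{QT}, and of marked surfaces other than closed ones with two punctures \cite{FST};
\item[(3)] Brauer graph algebras, and surface rigid algebras whose arcs have all their endpoints at punctures \cite{HL}.
\end{itemize}
In each of these cases the complex is contractible or homotopy equivalent to a sphere.

We solve the problem for quasi-silted algebras, and for the larger class $\me$ of endomorphism algebras of silting complexes of arbitrary length over hereditary abelian categories \cite{DFP}. We prove that if $A\in\me$ has at least two simple modules, then \emph{$\Delta(A)$ is homotopy equivalent to the suspension of a nonempty finite simplicial complex} (Theorem~\ref{t:main}). This cannot be improved, because \emph{every such suspension occurs for a tilted algebra} (Theorem~\ref{t:realization}). In degree zero we recover the theorem of \cite{DFGL} and the reachable-in-face property, for all of $\me$. In degree one we find that loops of mutations, modulo those that fix a direct summand, form a free group of finite rank (Corollary~\ref{c:graph}). The rank can be arbitrary, and so can the torsion in higher homology (Corollary~\ref{c:classification}).

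The proof first replaces $\Delta(A)$ by a finite complex $\Phi$, made of those faces of a polytope that avoid the imaginary cone. It then cuts $\Phi$ into two contractible halves. The first step uses a nerve argument. Our open sets are modelled on Asai's neighborhoods of silting cones \cite{A21,A22}, and He and Le \cite{HL} used a convex cover together with Asai's purely non-rigid region to obtain (3). We also use a form of the canonical decomposition \cite{Kac,CB08,DeF}, and properties of the imaginary cone familiar from \cite{KacBook,DHR}. The final answer parallels a known fact in combinatorics: independence complexes of bipartite graphs are suspensions and realize all of them, cf.\ \cite{NR}.

\subsection*{Convention}
The field $k$ is algebraically closed. Algebras are basic and finite-dimensional, and hereditary abelian categories are $k$-linear with finite-dimensional $\Hom$ and $\Ext^1$. We write $|M|$ for the number of isomorphism classes of indecomposable summands of $M$. Simplicial complexes are identified with their realizations. The symbols $\simeq$ and $\Sigma$ denote homotopy equivalence and unreduced suspension, with $\Sigma\emptyset=S^0$.

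\section{Preliminary}

\subsection{$\tau$-tilting complexes and graphs}
A \emph{$\tau$-rigid pair} $(M,P)$ over $A$ consists of a module $M$ and a projective module $P$ with $\Hom(M,\tau M)=0=\Hom(P,M)$. The \emph{$\tau$-tilting complex} $\Delta(A)$ has the indecomposable $\tau$-rigid pairs as vertices and the basic ones as simplices. It is pure of dimension $|A|-1$ \cite{AIR}. The \emph{$\tau$-tilting graph} $\mg(A)$ has the maximal simplices as vertices, two of them being adjacent if they share all but one summand. For a simplex $U$, the \emph{face} $\mg_U(A)$ is the full subgraph on the maximal simplices containing $U$.

An object $T$ of $\md^b(\mh)$ is \emph{silting} if $\Hom(T,T[r])=0$ for $r>0$ and $\thick T=\md^b(\mh)$. Let $\me$ be the class of algebras $\End(T)$ with $\mh$ hereditary abelian and $T$ basic silting. Quasi-silted algebras are those for which $T$ can be chosen two-term over $\mh$ \cite{BZ}. They include the tilted algebras.

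\begin{lemma}\label{l:link}
Let $A\in\me$. The link of a simplex with $m$ vertices in $\Delta(A)$ is isomorphic to $\Delta(B)$ for some $B\in\me$ with $|B|=|A|-m$.
\end{lemma}
\begin{proof}
The link of $(M,P)$ is the complex of the $\tau$-reduction $B$ of $A$ at $(M,P)$; see \cite[Theorem 3.16]{Jasso} and \cite[Corollary A.4]{FGLZ}. One obtains $B$ by an idempotent quotient followed by reduction at a $\tau$-rigid module. Both operations preserve $\me$ by \cite[Theorems 1.1 and 1.2]{DFP}.
\end{proof}

If $\md^b(\mh)$ has a silting object, then $\mh$ has a tilting object \cite[Theorem 1.1]{DF}. By Happel's theorem \cite{Hap}, $\md^b(\mh)$ is then a finite product of categories $\md^b(\mod kQ)$ and $\md^b(\coh\X)$, where $Q$ is a finite acyclic quiver and $\X$ is a weighted projective line.

\subsection{Two-term objects}
From now on $\mh$ is $\mod kQ$ or $\coh\X$. We fix a basic silting object $T=\bigoplus_jT_j[j]$ with $T_j\in\mh$, shifted so that $T_0\neq0$, and put $A=\End(T)$ and $n=|A|$. Let $V=K_0(\mh)\otimes\R$, with Euler form $\langle-,-\rangle$, and put
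\[
q(x)=\langle x,x\rangle,\qquad (x,y)=\langle x,y\rangle+\langle y,x\rangle.
\]

An object $M\in\mh$ is \emph{rigid} if $\Ext^1(M,M)=0$, and \emph{exceptional} if it is also indecomposable. By \cite{HR}, exceptional objects have endomorphism ring $k$, and the summands of a basic rigid object can be ordered to form an exceptional sequence. Each $T_j$ is rigid, and
\begin{equation}\label{e:orth}
\Ext^*(T_l,T_j)=0\quad\text{for } l>j,
\end{equation}
where $\Ext^*=\Hom\oplus\Ext^1$. The classes of the indecomposable summands of $T$ form a basis of $V$ \cite{AI}. So $V=\bigoplus_jV_j$, where $V_j$ is spanned by the classes of the summands of $T_j$. The Euler form is nondegenerate on each $V_j$, and $\langle V_l,V_j\rangle=0$ for $l>j$.

Let $\mk=\add T*\add T[1]$ consist of the cones $X_f$ of the maps $f\colon P^1\to P^0$ in $\add T$. We call $f$ a \emph{presentation} of $X_f$. Equivalently, $X\in\mk$ if and only if $\Hom(T,X[r])=0=\Hom(X,T[r+1])$ for all $r>0$, cf.\ \cite{AI}. In particular $\mk$ is closed under extensions and summands, and $\Hom(\mk,\mk[2])=0$. By \cite{IJY} and \cite[Appendix A]{BY}, we may identify $\Delta(A)$ with the complex of basic objects $U\in\mk$ such that $\Hom(U,U[1])=0$.

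Put $\mk_i=\{M\in\mh\mid M[i]\in\mk\}$. Thus $M\in\mk_i$ if and only if
\begin{equation}\label{e:Ki}
\begin{gathered}
\Ext^1(T_i,M)=0=\Ext^1(M,T_{i-1}),\\
\Ext^*(T_l,M)=0\ \text{ for } l>i,\qquad \Ext^*(M,T_l)=0\ \text{ for } l<i-1.
\end{gathered}
\end{equation}
Only finitely many $\mk_i$ are nonzero. The vertices of $\Delta(A)$ are the objects $M[i]$ with $M\in\mk_i$ exceptional. For $M\in\mk_i$ and $N\in\mk_j$ we have
\begin{equation}\label{e:E}
\dim\Hom(M[i],N[j+1])=
\begin{cases}
\dim\Ext^1(M,N)&\text{if } j=i,\\
\dim\Hom(M,N)=\langle[M],[N]\rangle&\text{if } j=i-1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In the second case we used $\Ext^1(M,N)=\Hom(M[i],N[j+2])=0$.

\begin{lemma}\label{l:pres}
Let $f\colon P^1\to P^0$ and $g\colon R^1\to R^0$ be maps in $\add T$.
\begin{itemize}
\item[(1)] $\Hom(X_f,X_g[1])$ is the cokernel of the map
\[
\Hom(P^1,R^1)\oplus\Hom(P^0,R^0)\to\Hom(P^1,R^0),\quad (a,b)\mapsto bf-ga.
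\]
In particular its dimension is upper semicontinuous in $(f,g)$.
\item[(2)] The condition $X_f\in\mh[i]$ is Zariski open in $\Hom(P^1,P^0)$.
\item[(3)] If $X_{f'}\cong X_f$ for all $f'$ in a neighborhood of $f$, then $\Hom(X_f,X_f[1])=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) follows from the long exact sequences and $\Hom(T,T[>0])=0$.

For (2), write $P^s=\bigoplus_jP^s_j[j]$ with $P^s_j\in\add T_j$. The induced maps $P^1_j\to P^0_j$ depend linearly on $f$. We have $X_f\in\mh[i]$ if and only if they are monomorphisms for $j\ne i-1$ and epimorphisms for $j\neq i$. These are open conditions in $\mod kQ$ and in $\coh\X$.

For (3), the map $P^0\to X_f$ is a right $\add T$-approximation, and two approximations with the same source differ by an automorphism of it. Hence maps with isomorphic cones lie in one orbit of $\Aut P^1\times\Aut P^0$, and the orbit of $f$ is open. The stabilizer of $f$ is an open subset of the kernel of the map in (1), taken with $g=f$. So the codimension of the orbit is $\dim\Hom(X_f,X_f[1])$.
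\end{proof}

\subsection{The imaginary cone}
For $\mh=\mod kQ$, let $W$ be the Weyl group, and put $\delta=0$ and
\[
Z=\{x\in V\mid wx \text{ has nonnegative coordinates for all } w\in W\}.
\]
For $\mh=\coh\X$, let $\delta$ be the class of an ordinary simple sheaf, and put
\[
Z=\{x\in V\mid q(x)\le0,\ \rk x\geq0\}.
\]
In this case $(\delta,V)=0$, and $q$ is positive semidefinite on the hyperplane $\rk=0$, with radical $\R\delta$; see \cite{GL,CB10}. In both cases $\pm\delta\in Z$.

We use Kac's theorem \cite{Kac} and Crawley-Boevey's analogue for $\coh\X$ \cite{CB10}. They state that the classes of the indecomposable objects are the positive roots, and that a real root is the class of exactly one indecomposable. Real roots have $q=1$, and imaginary roots have $q\le0$.

\begin{lemma}\label{l:Z}
\begin{itemize}
\item[(1)] $Z$ is a closed convex cone, and $q\leq0$ on $Z$.
\item[(2)] Let $M$ be exceptional, $(y,[M])\geq0$ and $t\geq0$. If $y+t[M]\in Z$, then $y\in Z$.
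\item[(3)] If $M$ is indecomposable and $[M]\notin Z$, then $q([M])=1$ and $M$ is the only indecomposable of its class.
\item[(4)] If the $M_r$ are pairwise non-isomorphic exceptional objects and $m_r\geq 0$, then $\lim m_r[M_r]$ lies in $Z$ whenever it exists.
\end{itemize}
\end{lemma}
\begin{proof}
For $M$ exceptional put $s_M(x)=x-(x,[M])[M]$. For (2) it suffices to know that $Z$ is convex and stable under $s_M$. Indeed, $y$ lies on the segment from $y+t[M]$ to its reflection $y-(t+(y,[M]))[M]$.

Let $\mh=\mod kQ$. Clearly $Z$ is a closed convex $W$-stable cone, and $s_M\in W$. For $x\in Z$, the sum of the coordinates attains a minimum on the closure of $Wx$, say at $x'$. Then $(x',e_v)\le0$ for each simple root $e_v$, so
\[
2q(x)=2q(x')=\textstyle\sum_vx'_v(x',e_v)\le0.
\]
The positive imaginary roots form a $W$-stable set, which gives (3). Each $w\in W$ makes only finitely many positive roots negative, which gives (4).

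Let $\mh=\coh\X$. Choose $v$ of rank one and orthogonal to the hyperplane $\rk=0$ for $(-,-)$. Then $q(x)=q(x-\rk(x)v)+q(v)\rk(x)^2$. If $q(v)>0$, then $Z=\R\delta$. Otherwise $Z$ is defined by
\[
\sqrt{q(x-\rk(x)v)}\le\sqrt{-q(v)}\,\rk x,\qquad \rk x\geq0,
\]
and it is again convex. Let $x\in Z$. The function $q$ is convex on the segment from $x$ to $s_Mx$, so $q\le0$ there. If $\rk(s_Mx)<0$, this segment contains a point $x-t[M]\in\R\delta$. Then $t^2=q(x)\leq0$, so $x\in\R\delta$ and $s_Mx=x$, a contradiction. Hence $s_MZ=Z$. Part (3) is immediate. In (4) the classes $[M_r]$ are distinct lattice points, so $m_r\to0$. The limit therefore has $q=\lim m_r^2=0$ and nonnegative rank.
\end{proof}

\subsection{Convex subsets of polytopes}

\begin{lemma}\label{l:convex}
Let $K$ be a union of faces of a polytope $\Pi$, and let $Y\subseteq\Pi$ be closed and convex. Let $K_Y$ be the union of the faces in $K$ that are disjoint from $Y$. Then the inclusion $K_Y\subseteq K\setminus Y$ is a homotopy equivalence.
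\end{lemma}
\begin{proof}
Suppose first that $Y$ meets the relative interior of every face that it meets. Subdivide $K$ barycentrically, choosing the barycenters of those faces in $Y$. A point $x\in K\setminus(Y\cup K_Y)$ is uniquely of the form $(1-t)p+tc$ within a simplex, where $0<t<1$, $p\in K_Y$, and $c$ is a convex combination of barycenters in $Y$. Since $c\in Y$ and $x\notin Y$, the segment from $x$ to $p$ misses $Y$. Moving along these segments is a deformation retraction onto $K_Y$.

In general, let $Y_\varepsilon$ be the closed $\varepsilon$-neighborhood of $Y$ in $\Pi$. For small $\varepsilon>0$ it meets the same faces as $Y$, and the first case applies to it. Each compact subset of $K\setminus Y$ lies in some $K\setminus Y_\varepsilon$. So the inclusion is a weak equivalence between spaces of CW type.
\end{proof}

\section{$\tau$-tilting complexes of quasi-silted algebras}

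In this section we construct the finite model of $\Delta(A)$ and show that it is a suspension.

\subsection{Cones of two-term objects}
The subcategory $\mw_j=\mh\cap\thick T_j$ is closed under kernels, cokernels and extensions, and its classes lie in $V_j$. Let $\mx_j$ (resp.\ $\my_j$) consist of the objects of $\mw_j$ that are quotients (resp.\ subobjects) of objects of $\add T_j$. By \eqref{e:orth} and \eqref{e:Ki},
\[
\mx_j\subseteq\mk_j,\qquad \my_j\subseteq\mk_{j+1}.
\]
Let $\Gamma_i\subseteq V$ be the closure of the convex cone generated by the classes of the objects of $\mk_i$. By \eqref{e:E},
\begin{equation}\label{e:pos}
\langle x,y\rangle\geq0\quad\text{for all } x\in\Gamma_i,\ y\in\Gamma_{i-1}.
\end{equation}

\begin{lemma}\label{l:cone}
\begin{itemize}
\item[(1)] The subobjects and quotients of a fixed object of $\mh$ have finitely many classes modulo $\mathbb{Z}\delta$.
\item[(2)] The cone $\Gamma_i$ is generated by finitely many classes of objects in $\mx_i\cup\my_{i-1}$, possibly together with $\delta$ or $-\delta$. It lies in $V_i\oplus V_{i-1}$ and contains no line.
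\end{itemize}
\end{lemma}
\begin{proof}
(1) This is clear for modules. A subsheaf of a fixed sheaf has a torsion part of bounded length, supported on a fixed finite set. Its torsion-free quotient is filtered by a bounded number of line bundles. Line bundles have finitely many classes modulo $\mathbb{Z}\delta$.

(2) A presentation of $M[i]\in\mk$ gives an exact sequence
\[
0\to P^1_i\to P^0_i\to M\to P^1_{i-1}\to P^0_{i-1}\to0 .
\]
So $M$ is an extension of an object of $\my_{i-1}$ by an object of $\mx_i$. The former is filtered by subobjects of $T_{i-1}$ lying in $\mw_{i-1}$, and the latter by quotients of $T_i$ lying in $\mw_i$. The classes of these factors lie in finitely many cosets of $\mathbb{Z}\delta$. The closed cone generated by a subset of one coset is generated by at most two of its elements, possibly together with $\delta$ or $-\delta$. This gives the generators and the inclusion in $V_i\oplus V_{i-1}$.

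Suppose $\pm x\in\Gamma_i$, and write $x=x'+x''$ with $x'\in V_i$ and $x''\in V_{i-1}$. By \eqref{e:Ki}, the form $\langle[E],-\rangle$ is nonnegative on $\Gamma_i$ for each summand $E$ of $T_i$, and so is $\langle-,[E]\rangle$ for each summand $E$ of $T_{i-1}$. These forms vanish at $x$. As $\langle V_i,V_{i-1}\rangle=0$, we get $\langle V_i,x'\rangle=0=\langle x'',V_{i-1}\rangle$. Hence $x=0$.
\end{proof}

\begin{lemma}\label{l:generic}
Every object of $\mk_i$ has the same class as a direct sum $Y_1\oplus\dots\oplus Y_s$ of indecomposables in $\mk_i$ such that $\Ext^1(Y_a,Y_b)=0$ for $a\neq b$, and each $Y_a$ is exceptional or has its class in $Z$.
\end{lemma}
\begin{proof}
Among the objects $Y\in\mk_i$ of the given class, consider those with $\dim\End Y$ minimal, or equivalently with $\dim\Ext^1(Y,Y)$ minimal. Choose one of them with the largest number $s$ of indecomposable summands. The middle term of a non-split extension has a smaller endomorphism ring than the direct sum of the end terms, and $\mk_i$ is closed under extensions. Hence $\Ext^1(Y_a,Y_b)=0$ for $a\ne b$.

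Suppose $[Y_a]\notin Z$, and let $f$ be a presentation of $Y_a[i]$. By Lemma~\ref{l:pres}, for $f'$ near $f$ we have $X_{f'}=Y'[i]$ with $Y'\in\mk_i$, and replacing $Y_a$ by $Y'$ does not increase $\dim\Ext^1(Y,Y)$. By the choice of $s$, the object $Y'$ is indecomposable. So $Y'\cong Y_a$ by Lemma~\ref{l:Z}(3), and $Y_a$ is rigid by Lemma~\ref{l:pres}(3).
\end{proof}

\subsection{Neighborhoods of exceptional objects}
Let $M\in\mk_i$ be exceptional. Let $D_M\subseteq\Gamma_i$ be the closed convex cone generated by the classes of all $Y\in\mk_i$ with $\Ext^1(M,Y)=0=\Ext^1(Y,M)$. It contains $[M]$, and $(y,[M])\geq0$ for all $y\in D_M$. Put
\[
N_M=D_M+\R_{>0}[M]\subseteq D_M.
\]

\begin{lemma}\label{l:N}
Let $M,M'\in\mk_i$ be exceptional.
\begin{itemize}
\item[(1)] $N_M$ is open in $\Gamma_i$.
\item[(2)] If $N_M\cap N_{M'}\neq\emptyset$, then $\Ext^1(M,M')=0$.
\item[(3)] Every point of $\Gamma_i\setminus Z$ lies in $N_L$ for some exceptional $L\in\mk_i$.
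\end{itemize}
\end{lemma}
\begin{proof}
(1) Fix a norm on $V$. We claim that there is a constant $c$ with
\begin{equation}\label{e:bound}
y+c\|y\|[M]\in D_M\quad\text{for all } y\in\Gamma_i.
\end{equation}
By homogeneity and continuity we may assume $y=[Y]$ with $Y\in\mk_i$. A general map $P^1\to P^0$ is the direct sum of an isomorphism and a map between objects without common summands. By Lemma~\ref{l:pres}(2) we may therefore assume that $Y[i]$ has a presentation whose terms have no common summand. The multiplicities in these terms are the absolute values of the coordinates of $y$ in the basis given by $T$. So Lemma~\ref{l:pres}(1) gives
\[
\dim\Ext^1(M,Y)+\dim\Ext^1(Y,M)\le c\|y\|
\]
with $c$ independent of $y$. Form the universal extensions
\[
0\to Y\to Y'\to M^a\to0,\qquad 0\to M^b\to Y''\to Y'\to0,
\]
where $a=\dim\Ext^1(M,Y)$ and $b=\dim\Ext^1(Y',M)\le\dim\Ext^1(Y,M)$. Then $Y''\in\mk_i$ and $\Ext^1(M,Y'')=0=\Ext^1(Y'',M)$. Thus $y+(a+b)[M]\in D_M$, and \eqref{e:bound} follows.

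Now let $x=d+t[M]$ with $d\in D_M$ and $t>0$. Since $\Gamma_i$ is polyhedral, there is $r>0$ such that each $x'\in\Gamma_i$ with $0<\|x'-x\|<r$ is of the form $(1-\varepsilon)x+\varepsilon y$, where $y\in\Gamma_i$, $\|y-x\|=r$ and $\varepsilon=\|x'-x\|/r$. Then
\[
x'=(1-\varepsilon)d+\varepsilon\bigl(y+c\|y\|[M]\bigr)+\bigl((1-\varepsilon)t-\varepsilon c\|y\|\bigr)[M],
\]
which lies in $N_M$ when $\varepsilon$ is small.

(2) Suppose $\Ext^1(M,M')\ne0$. By Auslander--Reiten duality in $\mh$ there is a nonzero map $M'\to\tau M$. Let $L$ be its image. If $\Ext^1(Y,M')=0$, then $\Ext^1(Y,L)=0$. Hence $\langle-,[L]\rangle$ is nonnegative on $D_{M'}$ and positive at $[M']$, so it is positive on $N_{M'}$. If $\Ext^1(M,Y)=0$, then $\Hom(Y,\tau M)=0$, so $\Hom(Y,L)=0$. Hence $\langle-,[L]\rangle\le0$ on $N_M$, and the two sets are disjoint.

(3) Write $x\in\Gamma_i\setminus Z$ as a limit of positive multiples $x_r$ of classes of objects as in Lemma~\ref{l:generic}. The exceptional summands of such an object form a rigid object, so at most $n$ of them are distinct. After passing to a subsequence,
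\[
x_r=\beta_r+\sum_{a=1}^sm_{a,r}[M_{a,r}],\qquad \beta_r\in Z\cap\Gamma_i,\quad m_{a,r}>0,
\]
where $s\le n$, each $M_{a,r}\in\mk_i$ is exceptional, and $x_r-m_{a,r}[M_{a,r}]\in D_{M_{a,r}}$. All terms are bounded, because $\Gamma_i$ contains no line. So we may assume that they converge, and that for each $a$ the objects $M_{a,r}$ are either all equal or pairwise non-isomorphic. The terms of the second kind converge to points of $Z$ by Lemma~\ref{l:Z}(4). Since $x\notin Z$, there is an $a$ with $M_{a,r}=L$ constant and $m_{a,r}\to m>0$. Then $x-m[L]\in D_L$, so $x\in N_L$.
\end{proof}

\subsection{A finite model}
Put $\Gamma=\prod_i\Gamma_i$, and define
\[
b(x)=\sum_i\langle x_i,x_{i-1}\rangle,\qquad
\Omega=\{x\in\Gamma\mid b(x)=0\text{ and } x_i\notin Z\text{ for some } i\}.
\]
If $b(x)=0$, and $y\in\Gamma$ satisfies $x-\varepsilon y\in\Gamma$ for some $\varepsilon>0$, then $b(y)=0$ by \eqref{e:pos}. So the zero set of $b$ is a union of faces of $\Gamma$.

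A vertex $M[i]$ of $\Delta(A)$ gives the point of $\Gamma$ whose only nonzero component is $[M]$, in position $i$. Every nonzero nonnegative combination of the points given by the vertices of a simplex lies in $\Omega$. Indeed, $b$ vanishes there by \eqref{e:E}, and $q$ is positive on each nonzero component.

\begin{prop}\label{p:nerve}
$\Delta(A)\simeq\Omega$.
\end{prop}
\begin{proof}
For a vertex $M[i]$ put $O_{M[i]}=\{x\in\Omega\mid x_i\in N_M\}$. By Lemma~\ref{l:N}, these sets form an open cover of $\Omega$.

Suppose that $x$ lies in both $O_{M[i]}$ and $O_{M'[j]}$. We claim that $\Hom(M[i],M'[j+1])=0$. For $j=i$ this is Lemma~\ref{l:N}(2). For $j=i-1$, we have $x_i-t[M]\in\Gamma_i$ and $x_{i-1}-t[M']\in\Gamma_{i-1}$ for small $t>0$. So $\langle x_i,x_{i-1}\rangle=0$ and \eqref{e:pos} force $\langle[M],[M']\rangle=0$. By \eqref{e:E} the claim follows. Hence finitely many of the open sets can meet only if their indices form a simplex.

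Conversely, let $U$ be a simplex, let $O_U$ be the intersection of the sets indexed by its vertices, and let $u$ be the sum of the corresponding points. Then $u\in O_U$. We show that $x+tu\in O_U$ for all $x\in O_U$ and $t\geq0$. Then $O_U$ is star-shaped about $u$, being stable under positive scaling.

For small $\varepsilon>0$ we have $x-\varepsilon u\in\Gamma$. So $u$ lies in the smallest face containing $x$, and $b(x+tu)=0$. For each vertex $M[i]$ of $U$ we have $u_i\in D_M$, so $x_i+tu_i\in N_M$. Finally, suppose that $x_i+tu_i\in Z$. Remove the terms $t[M]$ of $tu_i$ one at a time. At each step the remaining vector lies in $D_M$, so it lies in $Z$ by Lemma~\ref{l:Z}(2). Thus $x_i\in Z$. This cannot happen for all $i$, so $x+tu\in\Omega$.

The cover therefore has nerve $\Delta(A)$, and its nonempty finite intersections are contractible. The nerve theorem \cite[Corollary 4G.3]{Hat} applies.
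\end{proof}

By Lemma~\ref{l:cone} there is a linear form $\ell$ that is positive on $\Gamma\setminus\{0\}$. Let $\Pi$ be the polytope $\{x\in\Gamma\mid\ell(x)=1\}$. The cone over a face $F$ of $\Pi$ is a product of faces $F_i$ of the $\Gamma_i$. We call $F$, or $F_i$, \emph{of finite type} if $F_i\cap Z=\{0\}$ for all $i$, or for that $i$. Define
\[
\Phi=\text{the union of the faces of $\Pi$ of finite type on which $b$ vanishes.}
\]

\begin{prop}\label{p:model}
The inclusion $\Phi\subseteq\Omega$ is a homotopy equivalence. In particular $\Delta(A)\simeq\Phi$.
\end{prop}
\begin{proof}
We have $\Omega\cong(\Omega\cap\Pi)\times\R_{>0}$. Apply Lemma~\ref{l:convex} with $K=\Pi\cap b^{-1}(0)$ and $Y=\Pi\cap\prod_iZ$, and then Proposition~\ref{p:nerve}.
\end{proof}

The polytope $\Pi$ is the join $\Pi_{\ev}*\Pi_{\od}$ of its faces supported in the even and in the odd positions. The function $b$ vanishes on both. For a face $G$ of one of them, possibly empty, let $G^\perp$ be the largest face of the other such that $b$ vanishes on $G*G^\perp$. It exists by \eqref{e:pos}. The faces of $\Phi$ are the joins $F*G$ of faces $F\subseteq\Pi_{\ev}$ and $G\subseteq\Pi_{\od}$ of finite type with $F\subseteq G^\perp$.

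Fix an indecomposable summand $E$ of $T_0$. Since $q([E])=1$, we have $[E]\notin Z$. So there is a linear form $z$ on $V$ with
\[
z\geq0\ \text{ on } Z,\qquad z([E])<0.
\]
Extend it to $\Gamma$ by $z(x)=\sum_iz(x_i)$. Every face of $\Pi$ on which $z<0$ is of finite type.

\begin{lemma}\label{l:key}
Let $G$ be a face of finite type of $\Pi_{\ev}$ or of $\Pi_{\od}$, possibly empty, on which $z\geq0$. Then $z$ takes a negative value on $G^\perp$.
\end{lemma}
\begin{proof}
An exact sequence $0\to Y\to E\to X\to0$ in $\mw_0$ has $X\in\mx_0$ and $Y\in\my_0$. It gives two points of $\Gamma$, namely $[X]$ in position $0$ and $[Y]$ in position $1$. The values of $z$ at these points add up to $z([E])<0$. So it suffices to find such a sequence with one point in the cone over $G$ and the other in the cone over $G^\perp$.

No $G_i$ contains a nonzero multiple of $\delta$. By Lemma~\ref{l:cone}, $G_i$ is therefore generated by classes of objects in $\mx_i\cup\my_{i-1}$, and it contains only finitely many classes of subobjects and quotients of $E$. Nonzero objects have nonzero classes, so the maximal objects chosen below exist.

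\smallskip\noindent\textbf{Case 1: $G\subseteq\Pi_{\od}$.}
Choose $Y\subseteq E$ maximal subject to $Y\in\my_0$ and $[Y]\in G_1$, and put $X=E/Y$. Let $L\in\my_0$ with $[L]\in G_1$, and let $f\colon L\to X$ be a map. Let $Y'\subseteq E$ be the preimage of $\im f$. Both $Y'$ and $\ker f$ lie in $\my_0$, and
\[
[Y']+[\ker f]=[Y]+[L]\in G_1.
\]
As $G_1$ is a face of $\Gamma_1$, we get $[Y']\in G_1$. Hence $Y'=Y$ and $f=0$. By \eqref{e:E}, $\langle[L],[X]\rangle=0$. The other generators of $G_1$ lie in $V_1$, so $\langle G_1,[X]\rangle=0$. Also $\langle[X],G_{-1}\rangle=0$, because $G_{-1}\subseteq V_{-1}\oplus V_{-2}$. Thus $[X]$ lies in the cone over $G^\perp$.

\smallskip\noindent\textbf{Case 2: $G\subseteq\Pi_{\ev}$.}
Choose a quotient $X=E/Y$ maximal subject to $X\in\mx_0$ and $[X]\in G_0$. Let $L\in\mx_0$ with $[L]\in G_0$, and let $f\colon Y\to L$ be a map. Both $X'=E/\ker f$ and $L/\im f$ lie in $\mx_0$, and
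\[
[X']+[L/\im f]=[X]+[L]\in G_0.
\]
As before, $X'=X$ and $f=0$, so $\langle[Y],[L]\rangle=0$. The other generators of $G_0$ lie in $V_{-1}$, and $G_2\subseteq V_2\oplus V_1$. Hence $\langle[Y],G_0\rangle=0=\langle G_2,[Y]\rangle$, and $[Y]$ lies in the cone over $G^\perp$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{t:main}
Let $A$ be a quasi-silted algebra or, more generally, any algebra in $\me$, with $|A|\geq2$. Then $\Delta(A)$ is homotopy equivalent to the suspension of a nonempty finite simplicial complex.
\end{theorem}
\begin{proof}
First let $\mh$ be $\mod kQ$ or $\coh\X$, with $n\geq1$ arbitrary, and keep the notation above. Choose $\varepsilon>0$ such that $z(v)<-\varepsilon$ for every vertex $v$ of $\Pi$ with $z(v)<0$. Let $h$ be the affine function on $\Pi$ that equals $z+\varepsilon$ on $\Pi_{\ev}$ and $-(z+\varepsilon)$ on $\Pi_{\od}$. It vanishes at no vertex. Let $\Phi^-$ (resp.\ $\Phi^+$) be the union of the faces of $\Phi$ on which $h<0$ (resp.\ $h>0$).

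\smallskip\noindent\textbf{Step 1: $\Phi^-$ and $\Phi^+$ are contractible.}
Let $G$ run through the faces of finite type of $\Pi_{\od}$ on which $z\geq0$, including the empty face. Let $L_G$ be the union of the faces of $G^\perp$ on which $z<0$. These faces are of finite type, so
\[
\Phi^-=\bigcup_GL_G*G.
\]
By Lemma~\ref{l:convex}, $L_G$ is homotopy equivalent to the convex set $G^\perp\cap\{z<0\}$. This set is nonempty by Lemma~\ref{l:key}. Hence $L_G$ is contractible.

Starting from $L_\emptyset$, add the pieces $L_G*G$ in order of increasing $\dim G$. For $G'\subseteq G$ we have $L_G\subseteq L_{G'}$. So the piece $L_G*G$ is attached along $L_G*\partial G$. Both of these are contractible, being joins with $L_G$. Therefore $\Phi^-$ is contractible. Exchanging the parities gives the claim for $\Phi^+$.

\smallskip\noindent\textbf{Step 2: $\Phi$ is a suspension.}
Choose $\rho>0$ with $\rho<|h(v)|$ for all vertices $v$ of $\Pi$. By Lemma~\ref{l:convex} and Step~1, the open subsets $\Phi\cap\{h<\rho\}$ and $\Phi\cap\{h>-\rho\}$ are contractible. They cover $\Phi$. Their intersection contains no vertex, so it is homeomorphic to $\Phi^0\times(-\rho,\rho)$, where $\Phi^0=\Phi\cap\{h=0\}$ is a finite polytopal complex. Hence
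\[
\Delta(A)\simeq\Phi\simeq\Sigma\Phi^0 .
\]

\smallskip\noindent\textbf{Step 3: $\Phi^0\neq\emptyset$ if $n\geq2$.}
The convex set $\Pi_{\ev}\cap\{z<0\}$ lies in $\Omega$. It meets $\Phi^-$ and contains a positive multiple of the point given by the vertex $E$. Likewise $\Pi_{\od}\cap\{z<0\}$ joins $\Phi^+$ to the point given by $E[1]$. By \eqref{e:orth} and \cite{HR}, there are distinct indecomposable summands $E',E''$ of $T$ with $\Hom(E'',E')=0$. Then $E'\oplus E''[1]$ is an edge of $\Delta(A)$ from the simplex $T$ to the simplex $T[1]$. Hence $\Phi^-$ and $\Phi^+$ lie in one component of $\Omega$, and so in one component of $\Phi$. It follows that $h$ has a zero on $\Phi$.

\smallskip
A general $A\in\me$ is a product of algebras of the kind just treated, and $\Delta(A'\times A'')=\Delta(A')*\Delta(A'')$. Since $(\Sigma K)*K'\cong\Sigma(K*K')$, the theorem follows.
\end{proof}

Let $\overline{\pi}_1(A)$ be the quotient of $\pi_1(\mg(A))$ by the normal subgroup generated by the closed mutation sequences that leave some indecomposable summand fixed.

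\begin{corollary}\label{c:graph}
Let $A\in\me$.
\begin{itemize}
\item[(1)] The graph $\mg(A)$ and all its faces are connected.
\item[(2)] If $|A|\geq2$, then $\overline{\pi}_1(A)\cong\pi_1(\Delta(A))$ is a free group of finite rank.
\end{itemize}
\end{corollary}
\begin{proof}
(1) We use induction on $|A|$, the case $|A|\le1$ being clear. The faces $\mg_U(A)$ with $U\ne0$ are connected by Lemma~\ref{l:link} and induction. The faces $\mg_X(A)$, for $X$ a vertex, cover $\mg(A)$, and the nerve of this cover is $\Delta(A)$. It is connected by Theorem~\ref{t:main}.

(2) Attach a cone to $\mg(A)$ along each $\mg_X(A)$. By van Kampen's theorem, the resulting complex has fundamental group $\overline{\pi}_1(A)$. The cones form a cover by contractible subcomplexes, with nerve $\Delta(A)$. Their nonempty multiple intersections are faces of $\mg(A)$, so they are connected. Such a cover induces an isomorphism on fundamental groups with its nerve \cite[Theorem 6]{Bj}. Finally, the fundamental group of the suspension of a complex with $r+1$ components is free of rank $r$.
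\end{proof}

\section{$\tau$-tilting complexes of tilted algebras}

We now show that Theorem~\ref{t:main} is optimal, already for tilted algebras.

\subsection{A family of tilted algebras}
Let $L$ be a nonempty finite flag complex with a totally ordered vertex set $I$. Define an acyclic quiver $Q$ on $I\sqcup\{t\}$ as follows. There are two arrows $i\to t$ for each $i\in I$, and two arrows $i\to j$ whenever $i<j$ in $I$ and $\{i,j\}$ is not an edge of $L$. Let $\mh$ be the category of representations of $Q$, and write $e_v$ for the class of the simple representation $S_v$.

The representation $S_t$ is projective. For $i\in I$, the indecomposable injective $R_i$ at $i$ vanishes at $t$. We have
\[
\langle x,[R_i]\rangle=x_i,\qquad \langle x,e_t\rangle=x_t-2\sum_{i\in I}x_i,
\]
so $m_i=\dim\Ext^1(R_i,S_t)=2\dim R_i\geq2$. Form the universal extensions
\[
0\to S_t^{m_i}\to E_i\to R_i\to0,
\]
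and let $T$ be basic with $\add T=\add(S_t\oplus\bigoplus_iE_i)$. Since the $R_i$ are injective,
\begin{equation}\label{e:ex}
\Ext^1(N,T)=0\iff\Ext^1(N,S_t)=0\qquad(N\in\mh).
\end{equation}
In particular $T$ is rigid. Moreover $\thick T$ contains $S_t$ and all $R_i$, so it is $\md^b(\mh)$. Thus $T$ is a tilting module, and $A_L=\End(T)$ is a tilted algebra with $|I|+1$ simple modules.

\subsection{Realization of suspensions}

\begin{theorem}\label{t:realization}
We have $\Delta(A_L)\simeq\Sigma L$. Consequently, the suspension of every nonempty finite simplicial complex is homotopy equivalent to the $\tau$-tilting complex of a tilted algebra.
\end{theorem}
\begin{proof}
We compute $\Phi$. Here $\mk_0=\Fac T$, the category $\mk_1$ consists of the objects $N$ in \eqref{e:ex}, and the other $\mk_i$ vanish.

If $M\in\Fac T$, then the quotient of $M$ by its subrepresentation at $t$ is a quotient of a sum of the $R_i$, hence is such a sum. Conversely, $S_t$ and the $R_i$ lie in $\Fac T$. So $\Gamma_0$ is the simplicial cone generated by
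\[
\gamma_i=[R_i]\quad(i\in I),\qquad \gamma_t=e_t.
\]
The class $x$ of an object of $\mk_1$ satisfies $x_i\geq0$ and $\langle x,e_t\rangle\geq0$. Conversely, $\mk_1$ contains $S_t$ and the universal extension of each $S_i$ by $S_t^2$. So $\Gamma_1$ is the simplicial cone generated by
\[
\gamma_i'=e_i+2e_t\quad(i\in I),\qquad \gamma'_t=e_t.
\]
The pairing $\langle\gamma'_v,\gamma_w\rangle$ is $1$ for $v=w$ and $0$ otherwise. Thus $\Pi$ is a simplex whose faces are the pairs $(J,J')$ of subsets of $I\sqcup\{t\}$, and $b$ vanishes on $(J,J')$ if and only if $J\cap J'=\emptyset$.

Consider the face of $\Gamma_0$ indexed by $J$. If $J\subseteq I$ or $J=\{t\}$, then $q$ is positive on its nonzero points, so it is of finite type. Suppose $J$ contains $t$ and some $i\in I$. The objects $R_i$ and $S_t$ have endomorphism ring $k$ and no nonzero maps between them, so a non-split extension of $R_i$ by $S_t$ is indecomposable. Its class $\gamma_i+\gamma_t$ has $q=2-m_i\leq0$, and so lies in $Z$ by Lemma~\ref{l:Z}(3). Hence this face is not of finite type.

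Consider the face of $\Gamma_1$ indexed by $J'$. The simple reflection at $t$ preserves $Z$, and sends
\[
\sum_{i\in I}x_i\gamma'_i+x_t\gamma'_t\quad\text{to}\quad\sum_{i\in I}x_ie_i-x_te_t .
\]
Vectors in $Z$ have nonnegative coordinates. So the face is of finite type if and only if $Z$ contains no nonzero vector supported on $J'\setminus\{t\}$. If $J'\setminus\{t\}$ is a simplex of $L$ or is empty, it carries no arrows, and $q$ is positive definite there. Otherwise, since $L$ is flag, it contains a non-edge $\{i,j\}$, and the imaginary root $e_i+e_j$ lies in $Z$.

Therefore $\Phi$ is the simplicial complex of the pairs $(J,J')$ with
\[
J\cap J'=\emptyset,\qquad J\subseteq I\ \text{ or }\ J=\{t\},\qquad J'\setminus\{t\}\in L\cup\{\emptyset\}.
\]
The pairs with $J\subseteq I$ form a cone with apex $\gamma'_t$. The remaining pairs contain the vertex $\gamma_t$, whose link is $\{(\emptyset,J')\mid J'\in L\}\cong L$. So $\Phi$ is obtained from a contractible complex by attaching a cone along $L$. Hence $\Delta(A_L)\simeq\Phi\simeq\Sigma L$ by Proposition~\ref{p:model}.

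The last assertion follows because barycentric subdivisions are flag complexes.
\end{proof}

\begin{corollary}\label{c:classification}
Among algebras with at least two simple modules, the tilted algebras, the quasi-silted algebras and the algebras in $\me$ give the same homotopy types of $\tau$-tilting complexes, namely the suspensions of the nonempty finite simplicial complexes. Moreover, every free group of finite rank is $\overline{\pi}_1(A)$ for some tilted algebra $A$, and every finitely generated abelian group is $H_2(\Delta(A);\mathbb{Z})$ for some tilted algebra $A$.
\end{corollary}
\begin{proof}
The first assertion combines Theorems~\ref{t:main} and~\ref{t:realization}. If $L$ consists of $r+1$ points, then $\overline{\pi}_1(A_L)$ is free of rank $r$ by Corollary~\ref{c:graph}. Finally, $H_2(\Sigma L;\mathbb{Z})\cong H_1(L;\mathbb{Z})$ can be any finitely generated abelian group.
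\end{proof}

In particular, the fundamental group of the $\tau$-tilting graph of a tilted algebra need not be generated by the polygons in its faces of rank two. This differs from the case of Dynkin and Euclidean quivers \cite{QT}, and it already happens for three simple modules, when $L$ consists of two points.

\end{document}
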